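\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Asymptotic behavior of a semilinear hyperbolic heat equation with long time memory: the threshold for the global attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the semilinear heat equation with the Gurtin--Pipkin flux law, in which diffusion acts only through a memory kernel $k$. The dynamical system is built on the histories of the temperature itself. For every bounded domain, in any dimension, and for nonlinearities $f$ of any polynomial order, we prove that a global attractor exists when $\inf f'>k'(0^+)/k(0)$. This attractor is regular, and it has finite fractal dimension in dimensions up to four. The condition is sharp: for $f(u)=u^3-lu$ and no external force, a global attractor exists if and only if $l\le -k'(0^+)/k(0)$. Earlier results were confined to one and two dimensions and to small relaxation times.
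\end{abstract}

\section{Introduction}

The aim of this paper is to decide when a semilinear heat equation has a global attractor, if the heat flux depends only on the past values of the temperature gradient.

Heat conduction in a rigid body with memory is modeled by
\begin{equation}\label{model}
\partial_t u-k_0\Delta u-\int_{-\infty}^t k(t-s)\Delta u(s)\,ds+f(u)=g
\end{equation}
in a bounded domain $\Omega\subset\R^N$. The case $k_0>0$ is the Coleman--Gurtin law. The equation is then of parabolic type, and its attractors are well understood (see, for instance, \cite{GPM,CM,CDGP}). The case $k_0=0$ is the Gurtin--Pipkin law \cite{GuP}, under which heat travels at finite speed. The same equation was proposed in \cite{ODRK} as a model for the onset of convection in viscoelastic fluids.

There are two ways of turning \eqref{model} into a dynamical system. The first, due to Dafermos \cite{D}, adds the integrated history $\eta^t(s)=\int_{t-s}^t u$ as a new unknown. The second, developed for singular kernels by Xu, Caraballo and Valero \cite{XCV}, takes as the state the present value of $u$ together with its own history, measured with an exponential weight. The variable $\eta^t$ is recovered from this state by a bounded operator $\cJ$, and serves only to produce energy estimates. Asymptotic compactness then follows because the difference of two solutions forgets its initial history exponentially fast, up to terms which vanish along weakly convergent sequences. This last step uses the smoothing provided by the instantaneous diffusion.

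Much less is known when $k_0=0$. Giorgi and Pata \cite{GiP} proved well-posedness and found an absorbing set. Global attractors were constructed by Grasselli and Pata \cite{GrP} for $N=1$, and by Conti, Gatti, Grasselli and Pata \cite{CGGP} for $N=2$. Both papers replace $k$ by $k_\eps(s)=\eps^{-1}k(s/\eps)$ and need the relaxation time $\eps$ to be small enough. The method of \cite{CGGP} is to differentiate in time, which leads to a wave equation with the damping term $f'(u)\partial_tu$. In three dimensions such terms are handled under strong growth restrictions (see \cite{PZ}). To the best of our knowledge, two questions have remained open: whether there is an attractor for $N=3$, even for $f(u)=u^3-u$, and what happens when the relaxation time is not small.

We answer both questions. Let $f$ have polynomial growth of any order, with $f'\ge -l$, and put
\begin{equation}\label{lstar}
l_*=-\frac{k'(0^+)}{k(0)}\in(0,+\infty].
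\end{equation}
The following statements hold for $k_0=0$, in every bounded domain of $\R^N$.
\begin{enumerate}
\item[(a)] There is a global attractor if $l<l_*$, and also if $l=l_*$ and $f(s)+ls$ is strictly increasing (Theorem~\ref{attractor}).
\item[(b)] For $l<l_*$ the attractor is regular, and its fractal dimension is finite when $N\le4$ (Theorems~\ref{regular} and~\ref{dimension}).
\item[(c)] There is no global attractor if $g=0$, $f$ is odd and of class $C^2$, and $f'(0)=-l<-l_*$ (Theorem~\ref{none}).
\end{enumerate}
Thus, for $f(u)=u^3-lu$, $g=0$ and the kernel $k_\eps$, the attractor exists exactly when $\eps l\le l_*$. If $k'$ is singular at the origin, there is no restriction at all.

We take from \cite{XCV} the choice of the state, the operator $\cJ$ and the scheme for proving compactness. The parabolic smoothing is replaced by the following device. If $w$ is the difference of two solutions, its filtered history
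\[
\Theta(t)=\int_0^te^{-\beta(t-s)}w(s)\,ds
\]
is compact, although $w$ is not. Testing the equation with $w-b\Theta$ creates a friction term $b|w|^2$, and the memory term keeps its sign for each $b<l_*$ and \emph{all} large $\beta$. The error caused by the nonlinearity is of order $\beta^{-2}$, whatever the growth of $f$. The same inequality, with another time weight, is the basis of the proof of (c). Multipliers of this form are classical in absolute stability theory \cite{ZF}, as is the use of the Fourier transform to check the positivity of a Volterra kernel \cite{NS}.

The paper is organized as follows. Section~\ref{s2} describes the problem, the assumptions and the phase space. Section~\ref{s3} contains the main results. The energy identity and the well-posedness theorem rely on standard arguments, and their proofs are given in the Appendix.

\section{Well-posedness of a hyperbolic heat equation with memory}\label{s2}

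Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain. No regularity of its boundary is needed. We consider
\begin{equation}\label{P}
\begin{cases}
\partial_t u-\displaystyle\int_{-\infty}^t k(t-s)\Delta u(s)\,ds+f(u)=g,&\text{in }\Omega\times(0,\infty),\\
u=0,&\text{on }\partial\Omega\times\R,\\
u(0)=u_0,\quad u(t)=\phi(t)\ \ (t<0),&\text{in }\Omega.
\end{cases}
\end{equation}
For weak solutions, the boundary condition is satisfied by the time integrals of $u$.

\subsection{Assumptions}

We suppose that $g\in L^2(\Omega)$, that $k(s)=\int_s^\infty\mu(\tau)\,d\tau$, and that:
\begin{enumerate}
\item[$(h_1)$] $\mu\in C^1(0,\infty)\cap L^1(0,\infty)$, $\mu\ge0$ and $\mu\not\equiv0$;
\item[$(h_2)$] $\mu'+\delta\mu\le0$ for some $\delta>0$;
\item[$(h_3)$] $f\in C^1(\R)$, $f(0)=0$, and there are $r>2$ and $l,c,C>0$ such that
\[
f(s)s\ge c|s|^r-C,\qquad -l\le f'(s)\le C(1+|s|^{r-2}),\qquad s\in\R.
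\]
\end{enumerate}
These hypotheses are in force throughout the paper.

\begin{remark}\upshape
\begin{enumerate}
\item The conditions on $\mu$ are those of \cite{XCV}. They give $\mu(t+s)\le e^{-\delta t}\mu(s)$ and $l_*=\mu(0^+)/k(0)\ge\delta$. For $\mu(s)=s^{-\alpha}e^{-\delta s}$, $0<\alpha<1$, we have $l_*=+\infty$.
\item Every polynomial of odd degree at least three with positive leading coefficient satisfies $(h_3)$, once its constant term is moved into $g$.
\item The Cattaneo kernel $k(s)=\eps^{-1}e^{-s/\eps}$ has $l_*=1/\eps$. In this case \eqref{P} formally becomes $\eps\partial_t^2u+(1+\eps f'(u))\partial_tu-\Delta u+f(u)=g$.
\end{enumerate}
\end{remark}

\subsection{Notations}

Let $H=L^2(\Omega)$ and $V=H_0^1(\Omega)$, with inner products $(\cdot,\cdot)$ and $((\cdot,\cdot))=(\nabla\cdot,\nabla\cdot)$, and norms $|\cdot|$ and $\|\cdot\|$. The norm of $L^q(\Omega)$ is $|\cdot|_q$, the duality between $L^{r'}(\Omega)$ and $L^r(\Omega)$ is $\langle\cdot,\cdot\rangle$, and $\Omega_T=\Omega\times(0,T)$.

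We write $A=-\Delta$ for the Dirichlet Laplacian, $(\lambda_j,e_j)$ for its eigenvalues and orthonormal eigenfunctions, and $\Pi_m$ for the projection onto $e_1,\dots,e_m$. The kernel of $e^{-tA}$ is non-negative and dominated by the Gaussian kernel \cite{Da}. Hence $e_j\in L^\infty(\Omega)$, and $e^{-tA}$ and $(I+tA)^{-1}$ are positive contractions in every $L^q(\Omega)$. Moreover, $e^{-tA}$ is strongly continuous for $1<q<\infty$, and it maps $L^{r'}(\Omega)$ into $D(A^2)$ for $t>0$.

Let $L^2_\mu(V)$ be the Hilbert space with norm $\|\eta\|_\mu^2=\int_0^\infty\mu(s)\|\eta(s)\|^2ds$, and let $\cH=H\times L^2_\mu(V)$. Fix $\gamma\in(0,\delta)$. As in \cite{XCV}, we introduce the space $L^2_H$ of histories $\phi:(-\infty,0)\to H$ and the operator $\cJ$ by
\[
\|\phi\|^2_{L^2_H}=\int_{-\infty}^0e^{\gamma s}|\phi(s)|^2ds,\qquad (\cJ\phi)(s)=\int_{-s}^0\phi(\tau)\,d\tau.
\]
Since $|(\cJ\phi)(s)|^2\le se^{\gamma s}\|\phi\|^2_{L^2_H}$, the operator $\cJ$ is bounded from $L^2_H$ into $L^2_\mu(H)$ (cf.\ \cite[Lemma 3.1]{XCV}). Therefore
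\[
X=\{(u_0,\phi)\in H\times L^2_H:\ \cJ\phi\in L^2_\mu(V)\},\qquad
\|(u_0,\phi)\|_X^2=|u_0|^2+\|\phi\|^2_{L^2_H}+\|\cJ\phi\|_\mu^2,
\]
is a Hilbert space. This is our phase space. It contains the space $H\times L^2_V$ of \cite{XCV}, which is too small here because solutions do not gain regularity.

Given $z_0=(u_0,\eta^0)\in\cH$ and a function $u$ on $[0,T]$, we set $z(t)=(u(t),\eta^t)$, where
\begin{equation}\label{eta}
\eta^t(s)=\int_{t-s}^tu\quad(s\le t),\qquad \eta^t(s)=\int_0^tu+\eta^0(s-t)\quad(s>t).
\end{equation}
With $(k*u)(t)=\int_0^tk(t-s)u(s)\,ds$, Fubini's theorem gives
\begin{equation}\label{zeta}
\zeta(t):=\int_0^\infty\mu(s)\eta^t(s)\,ds=(k*u)(t)+\psi(t),\qquad \psi(t)=\int_0^\infty\mu(t+s)\eta^0(s)\,ds.
\end{equation}
For $F\in L^{r'}(\Omega_T)$, a \emph{solution} of the linear problem
\begin{equation}\label{L}
\partial_tu+A\zeta=F,\qquad z(0)=z_0,
\end{equation}
is a function $u\in L^\infty(0,T;H)\cap L^r(\Omega_T)$ such that
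\[
(u(t),e_j)=(u_0,e_j)+\int_0^t\big[\langle F,e_j\rangle-\lambda_j(\zeta,e_j)\big]ds\qquad\text{for all $j$ and $t$}.
\]
A solution of \eqref{P} with datum $z_0$ is a solution of \eqref{L} with $F=g-f(u)$. If $\eta^0=\cJ\phi$ and $u$ is extended by $\phi$ to negative times, then $\eta^t=\cJ u_t$, where $u_t(s)=u(t+s)$ for $s<0$, and $\zeta(t)=\int_{-\infty}^tk(t-s)u(s)\,ds$. In this way we recover the original equation.

Finally, for $\beta>0$ we define the filtered history
\[
(\cT_\beta u)(t)=\int_0^te^{-\beta(t-s)}u(s)\,ds.
\]

\section{Main results}\label{s3}

We begin with two technical lemmas on $\cT_\beta$. The first one says that the filtered history takes values in $V$.

\begin{lemma}\label{filter}
Let $u\in C([0,T];H)$, and suppose that $t\mapsto\eta^t$ is bounded in $L^2_\mu(V)$. Then
\[
\|(\cT_\beta u)(t)\|\le C_\beta\sup_{0\le\tau\le t}e^{-\beta(t-\tau)/2}\|\eta^\tau\|_\mu,\qquad 0\le t\le T,
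\]
where $C_\beta$ depends only on $\beta$ and $\mu$.
\end{lemma}

\pf Choose $s_0>0$ with $\mu(2s_0)>0$. For $s\le\min\{s_0,t\}$ and $\tau\in(s_0,2s_0)$, formula \eqref{eta} gives $\eta^t(s)=\eta^t(\tau)-\eta^{t-s}(\tau-s)$. Averaging in $\tau$, we get $\|\eta^t(s)\|\le C(\|\eta^t\|_\mu+\|\eta^{t-s}\|_\mu)$. For a general $s\le t$ we split $[t-s,t]$ into intervals of length at most $s_0$, and obtain
\[
\|\eta^t(s)\|\le C(1+s)\sup_{t-s\le\tau\le t}\|\eta^\tau\|_\mu.
\]
It remains to insert this bound in $(\cT_\beta u)(t)=e^{-\beta t}\eta^t(t)+\beta\int_0^te^{-\beta s}\eta^t(s)\,ds$. \fin

The second lemma is where the number $l_*$ enters.

\begin{lemma}\label{multiplier}
Let $\kappa\in(-\infty,\delta)$ and $0<b<l_*-\kappa/2$. There is $\beta_0=\beta_0(\kappa,b)\ge\max\{|\kappa|,\delta\}$ such that, for all $\beta\ge\beta_0$, $T>0$ and $w\in L^2(0,T;V)$,
\[
\int_0^Te^{\kappa t}((k*w,\,w-b\cT_\beta w))\,dt\ge0.
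\]
\end{lemma}

\pf Put $K(s)=e^{\kappa s/2}k(s)$. Both $K$ and $K'$ decay exponentially, and by $(h_2)$,
\[
K''=e^{\kappa s/2}\Big(-\mu'-\kappa\mu+\frac{\kappa^2}4k\Big)\ge(\delta-\kappa)e^{\kappa s/2}\mu\ge0.
\]
Hence $-K'$ is non-negative and non-increasing, its integral is $k(0)$, and
\[
-K'(0^+)=k(0)(l_*-\kappa/2)>bk(0).
\]
Let $\widehat K(\omega)=\int_0^\infty e^{-i\omega s}K(s)\,ds$, $P=\operatorname{Re}\widehat K$ and $Q=-\omega\operatorname{Im}\widehat K$. Integration by parts gives, for $\omega\ne0$,
\[
P(\omega)=\frac1{\omega^2}\int_0^\infty K''(s)(1-\cos\omega s)\,ds,\qquad
Q(\omega)=-\int_0^\infty K'(s)(1-\cos\omega s)\,ds.
\]
Thus $P$ is continuous and positive on $\R$, and $0\le Q\le2k(0)$. We apply the Riemann--Lebesgue lemma to $K'$, and to $K''$ on $(s_1,\infty)$ with $s_1>0$ arbitrary. As $|\omega|\to\infty$, this yields
\[
Q(\omega)\to k(0),\qquad\liminf\omega^2P(\omega)\ge-K'(0^+)>bk(0).
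\]
So there is $\vartheta\in(0,1)$ such that $bQ\le\vartheta\omega^2P$ outside a bounded interval. Put $\bar\beta=\beta-\kappa/2$. For all large $\beta$ we then have $bQ\le\vartheta(\bar\beta^2+\omega^2)P$ on $\R$, and $b\le(1-\vartheta)\bar\beta$. Consequently,
\begin{equation}\label{symbol}
\operatorname{Re}\Big[\widehat K(\omega)\Big(1-\frac b{\bar\beta-i\omega}\Big)\Big]
=P-b\,\frac{\bar\beta P+Q}{\bar\beta^2+\omega^2}\ge0,\qquad\omega\in\R.
\end{equation}

Extend $w$ by zero for $t<0$, and by $w(t)=be^{-(\beta-b)(t-T)}(\cT_\beta w)(T)$ for $t>T$. Then $w-b\cT_\beta w=0$ outside $[0,T]$. Also, $\tilde w=e^{\kappa t/2}w$ belongs to $L^2(\R;V)$, because $\bar\beta>b$. The integral in the statement therefore equals $\int_\R((K*\tilde w,\tilde w-b\cT_{\bar\beta}\tilde w))\,dt$, which is non-negative by Plancherel's theorem and \eqref{symbol}. \fin

The next two statements are proved in the Appendix.

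\begin{lemma}\label{energy}
Let $u$ be a solution of \eqref{L}. Then $z\in C([0,T];\cH)$. The functions $u^\eps=e^{-\eps A}u$ belong to $W^{1,1}(0,T;D(A))$, solve \eqref{L} with data $e^{-\eps A}z_0$ and $e^{-\eps A}F$, and converge to $u$ in $C([0,T];H)\cap L^r(\Omega_T)$. Moreover, let $B=I$ or $B=A(I+\rho A)^{-1}$ with $\rho>0$. Then $\cE_B=\frac12|B^{1/2}u|^2+\frac12\|B^{1/2}\eta^t\|_\mu^2$ is absolutely continuous, and
\begin{equation}\label{EI}
\frac d{dt}\cE_B+\cD_B=\langle F,Bu\rangle,\qquad
\cD_B:=-\frac12\int_0^\infty\mu'(s)\|B^{1/2}\eta^t(s)\|^2ds\ge\frac\delta2\|B^{1/2}\eta^t\|_\mu^2.
\end{equation}
\end{lemma}

\begin{theorem}\label{existence}
For each $z_0\in\cH$, problem \eqref{P} has a unique global solution. If $u^1,u^2$ are two solutions, $w=u^1-u^2$ and $d(t)=\|z^1(t)-z^2(t)\|_\cH$, then $d(t)\le e^{lt}d(0)$ and
\begin{equation}\label{diff}
d(t)^2\le e^{-\delta t}d(0)^2+(2l+\delta)\int_0^te^{-\delta(t-s)}|w(s)|^2ds.
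\end{equation}
\end{theorem}

We can now define the dynamical system. For $x=(u_0,\phi)\in X$, let $u$ be the solution with datum $(u_0,\cJ\phi)$, extended by $\phi$ to negative times, and put
\[
S(t)x=(u(t),u_t).
\]
We have $\cJ u_t=\eta^t$ and
\begin{equation}\label{hist}
\|u_t\|^2_{L^2_H}=e^{-\gamma t}\|\phi\|^2_{L^2_H}+\int_0^te^{-\gamma(t-s)}|u(s)|^2ds.
\end{equation}
Hence $S$ is a semigroup of Lipschitz maps of $X$ with continuous trajectories. By \eqref{diff} and \eqref{hist},
\begin{equation}\label{diffX}
\|S(t)x^1-S(t)x^2\|_X^2\le e^{-\gamma t}\|x^1-x^2\|_X^2+C\int_0^te^{-\gamma(t-s)}|w(s)|^2ds.
\end{equation}

\begin{lemma}\label{absorbing}
There is $C>0$ such that, for all $x\in X$ and $t\ge0$,
\[
\|S(t)x\|_X^2+\int_t^{t+1}|u(s)|_r^r\,ds\le Ce^{-\gamma t}\|x\|_X^2+C.
\]
In particular, $S$ has a bounded absorbing set.
\end{lemma}

\pf Since $r>2$, \eqref{EI} and $(h_3)$ give $\frac d{dt}\cE_I+\delta\cE_I+\frac c2|u|_r^r\le C$. We integrate this inequality and use \eqref{hist} and $\gamma<\delta$. \fin

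The following inequality will be used in all the remaining proofs.

\begin{lemma}\label{main}
Let $\kappa\ne0$, $b$ and $\beta$ be as in Lemma~\ref{multiplier}, and let $\theta>0$. Let $w$ be a solution of \eqref{L} on $[0,T]$ with $F=lw-R$, where $R\in L^{r'}(\Omega_T)$. Put
\[
d(t)=\|(w(t),\eta^t)\|_\cH,\qquad\Theta=\cT_\beta w,\qquad M=\max_{[0,T]}|\Theta|.
\]
Then, with $C$ independent of $T$, $w$ and $R$,
\begin{multline}\label{key}
e^{\kappa T}|w(T)|^2+4\int_0^Te^{\kappa t}\Big[\Big(b-l-\frac\kappa2-\theta\Big)|w|^2+\langle R,w-b\Theta\rangle\Big]dt\\
\le C\,d(0)\max_{[0,T]}d+C(1+e^{\kappa T})M^2.
\end{multline}
\end{lemma}

\pf By Lemma~\ref{energy}, it suffices to prove \eqref{key} for $e^{-\eps A}w$ and let $\eps\to0$. We may thus assume that $w\in W^{1,1}(0,T;D(A))$. Since $\Theta'=w-\beta\Theta$,
\[
(\partial_tw,w-b\Theta)=\frac d{dt}\Big[\frac12|w|^2-b(w,\Theta)\Big]+b|w|^2-b\beta(w,\Theta).
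\]
Multiply the equation by $e^{\kappa t}(w-b\Theta)$ and integrate. By \eqref{zeta} and Lemma~\ref{multiplier},
\begin{multline}\label{key1}
e^{\kappa T}\Big[\frac12|w|^2-b(w,\Theta)\Big](T)
+\int_0^Te^{\kappa t}\Big[\Big(b-l-\frac\kappa2\Big)|w|^2-b(\beta-l-\kappa)(w,\Theta)+\langle R,w-b\Theta\rangle\Big]dt\\
\le\frac12|w(0)|^2-\int_0^Te^{\kappa t}((\psi,\Theta'+(\beta-b)\Theta))\,dt.
\end{multline}

We estimate the contribution of the initial history. We have $\|\psi(t)\|\le Ce^{-\delta t}\|\eta^0\|_\mu$ and $\psi'(t)=\int_0^\infty\mu'(t+s)\eta^0(s)\,ds$. Also,
\[
-\int_0^\infty e^{\kappa t}\mu'(t+s)\,dt=\mu(s)+\kappa\int_0^\infty e^{\kappa t}\mu(t+s)\,dt\le C\mu(s).
\]
Therefore
\[
\sup_{t\ge0}e^{\kappa t}\|\psi(t)\|+\int_0^\infty e^{\kappa t}(\|\psi\|+\|\psi'\|)\,dt\le Cd(0).
\]
After an integration by parts, the last integral in \eqref{key1} is bounded by $Cd(0)\sup\|\Theta\|$, and $\sup\|\Theta\|\le C\max d$ by Lemma~\ref{filter}. To conclude, we use $b|(w,\Theta)|\le\frac14|w|^2+b^2M^2$ at time $T$, and $|b(\beta-l-\kappa)(w,\Theta)|\le\theta|w|^2+CM^2$ inside the integral. \fin

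Given $u^1,u^2\in L^r(\Omega_T)$ and $w=u^1-u^2$, we define the following functions on $\Omega_T$:
\[
a=l+\int_0^1f'(u^2+\tau w)\,d\tau\ge0,\qquad\Lambda=1+|u^1|^r+|u^2|^r.
\]
If $u^1$ and $u^2$ solve \eqref{P}, then Lemma~\ref{main} applies to $w$ with $R=aw$. Pointwise,
\begin{equation}\label{square}
aw(w-b\Theta)\ge-\frac{b^2}4a\Theta^2,\qquad aw(w-b\Theta)\ge\frac12aw^2-\frac{b^2}2a\Theta^2,
\end{equation}
and $a^{r/(r-2)}+|w|^r\le C\Lambda$. By Young's convolution inequality, the norm of $e^{\kappa t/r}\Theta$ in $L^r(\Omega_T)$ is at most $(\beta-\kappa/r)^{-1}\le2/\beta$ times that of $e^{\kappa t/r}w$. H\"older's inequality now gives
\begin{equation}\label{small}
\int_0^Te^{\kappa t}\int_\Omega a\Theta^2\,dx\,dt\le\frac{C_0}{\beta^2}\int_0^Te^{\kappa t}\int_\Omega\Lambda\,dx\,dt,
\end{equation}
where $C_0$ depends only on the constants in $(h_3)$.

We also observe that the space
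\[
Z_T=L^\infty(0,T;V)\cap W^{1,\infty}(0,T;H)
\]
is compactly embedded in $C([0,T];H)$. By Lemma~\ref{filter} and Theorem~\ref{existence}, the map $x\mapsto\cT_\beta u$ is Lipschitz from $X$ into $Z_T$.

We are ready to prove the asymptotic compactness of $S$, under the assumption
\begin{enumerate}
\item[$(h_4)$] either $l<l_*$, or $l=l_*$ and the function $s\mapsto f(s)+ls$ is strictly increasing.
\end{enumerate}

\begin{lemma}\label{compact}
Assume $(h_4)$. If $\{x_n\}$ is bounded in $X$ and $t_n\to\infty$, then $\{S(t_n)x_n\}$ is relatively compact in $X$.
\end{lemma}

\pf Increasing $l$ slightly if $l<l_*$, we may assume that $l\le l_*$ and that $f(s)+ls$ is strictly increasing. Let $u^n$ be the solution starting at $x_n$.

\emph{Step 1: $\{u^n(t_n)\}$ is relatively compact in $H$.} Fix $\eps>0$. Since $r>2$, the set
\[
\{(s_1,s_2)\in\R^2:\ (s_1-s_2)^2\ge\eps(1+|s_1|^r+|s_2|^r)\}
\]
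is compact, and it does not meet the diagonal. On this set the continuous function $l+\frac{f(s_1)-f(s_2)}{s_1-s_2}$ is positive. So it is at least $4\kappa$ there, for some $0<\kappa<\min\{1,l,\delta\}$. For any two functions $u^1,u^2$ we then have, pointwise,
\begin{equation}\label{strict}
2\kappa w^2\le\frac12aw^2+2\kappa\eps\Lambda.
\end{equation}

Take $b=l-\kappa$ and $\theta=\kappa/2$, so that $0<b<l_*-\kappa/2$ and $b-l-\kappa/2-\theta=-2\kappa$. For $T>0$ and large $n,m$, we apply \eqref{key} to the difference of $u^n(t_n-T+\cdot)$ and $u^m(t_m-T+\cdot)$. By Lemma~\ref{absorbing}, $d$ is bounded and
\[
\kappa\int_0^Te^{-\kappa(T-t)}\int_\Omega\Lambda\,dx\,dt\le C_1,
\]
where $C_1$ does not depend on $\kappa,T,n,m$. From \eqref{square}, \eqref{small} and \eqref{strict} we get
\[
|u^n(t_n)-u^m(t_m)|^2\le8C_1\eps+\frac{2l^2C_0C_1}{\kappa\beta^2}+C_{\kappa,\beta}\big(e^{-\kappa T}+M^2\big).
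\]
We choose first $\beta\ge\beta_0$ so that the second term is at most $\eps$, and then $T$ so that $C_{\kappa,\beta}e^{-\kappa T}\le\eps$. The functions $\cT_\beta[u^n(t_n-T+\cdot)]$ are bounded in $Z_T$. Hence $M\to0$ as $n,m\to\infty$ along a subsequence, and along it
\[
\limsup_{n,m\to\infty}|u^n(t_n)-u^m(t_m)|^2\le(8C_1+2)\eps.
\]
Letting $\eps\to0$, a diagonal argument produces a Cauchy subsequence.

\emph{Step 2: the histories.} By Step 1, $\{u^n(t_n-s)\}$ is relatively compact in $H$ for every $s\ge0$. For each $j$, the functions $s\mapsto(u^n(t_n-s),e_j)$ are equicontinuous, by the equation and Lemma~\ref{absorbing}. Thus, along one subsequence, $u^n(t_n-s)$ converges weakly for every $s\ge0$, and hence strongly. We apply \eqref{diffX} starting from the times $t_n-T$ and $t_m-T$. Dominated convergence gives
\[
\limsup_{n,m\to\infty}\|S(t_n)x_n-S(t_m)x_m\|_X^2\le Ce^{-\gamma T}.
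\]
Since $T$ is arbitrary, the subsequence is Cauchy in $X$. \fin

A continuous semigroup on a Hilbert space which is asymptotically compact and has a bounded absorbing set possesses a connected global attractor, and this attractor is the union of the bounded complete trajectories (see \cite{Lad,T}). We have thus proved the following result.

\begin{theorem}\label{attractor}
Under assumptions $(h_1)$--$(h_4)$, the semigroup $S$ has a connected global attractor $\cA\subset X$.
\end{theorem}

We turn to the structure of $\cA$ when $l<l_*$. In the next two proofs we fix $\kappa\in(0,\gamma]$ with $l+3\kappa<l_*$, and take $b=l+2\kappa$, $\theta=\kappa/2$ and $\beta=\beta_0(\kappa,b)$. For the difference of two solutions, \eqref{key} and \eqref{square} give
\begin{equation}\label{key2}
e^{\kappa T}|w(T)|^2+4\kappa\int_0^Te^{\kappa t}|w|^2dt\le Cd(0)\max_{[0,T]}d+Ce^{\kappa T}M^2+b^2\int_0^Te^{\kappa t}\int_\Omega a\Theta^2\,dx\,dt.
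\end{equation}
The idea of applying such an estimate to time translates of one trajectory is borrowed from \cite{CL}.

\begin{theorem}\label{regular}
Let $l<l_*$. There is $C>0$ such that every complete trajectory $(u(t),u_t)$ in $\cA$ satisfies
\[
\|u(t)\|+|\partial_tu(t)|+|u(t)|_{2r-2}+\int_0^\infty\mu(s)|A\eta^t(s)|^2ds\le C
\]
for a.e.\ $t\in\R$. In particular, $\cA$ is bounded in $V\times L^2_V$.
\end{theorem}

\pf All the constants below are uniform on $\cA$.

\emph{Step 1: regularity in time.} Put $U(t)=\int_{-\infty}^te^{-\beta(t-s)}u(s)\,ds$, so that $U'=u-\beta U$. By Lemma~\ref{absorbing},
\[
|U(t)|_r+|U'(t)|+\int_t^{t+1}|U'|_r^r\,ds\le C,\qquad t\in\R.
\]
For $0<h\le1$, let $w=u(\cdot+h)-u$ and $W=U(\cdot+h)-U$. Then $|W(t)|\le Ch$, $|W(t)|_r\le C$ and $\int_t^{t+1}|W|_r^r\,ds\le Ch^r$. Since $\Theta(t)=W(t)-e^{-\beta t}W(0)$, we obtain $M\le Ch$. By H\"older's inequality,
\[
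\int_n^{n+1}\int_\Omega a\Theta^2\,dx\,dt\le C(h^2+e^{-2\beta n}),\qquad n=0,1,\dots
\]
Hence \eqref{key2} yields $|w(T)|^2\le Ch^2+Ce^{-\kappa T}$. The origin of time is arbitrary, so $|w(t)|\le Ch$ for all $t\in\R$. This bounds $\partial_tu$ in $H$.

Letting the initial time tend to $-\infty$ in \eqref{diff}, we get $d(t)\le Ch$. Doing the same in Lemma~\ref{filter}, applied to $u$ and to $w$, we get $\|U(t)\|\le C$ and $\|W(t)\|\le Ch$. Thus $U'$ is bounded in $V$, and so is $u=U'+\beta U$.

\emph{Step 2: regularity in space.} Let $J=(I+\rho A)^{-1}$ and $B=AJ=(I-J)/\rho$. The function $\Phi(s)=\int_0^s(f(\tau)+l\tau)\,d\tau$ is convex and non-negative, and $\Phi(0)=0$. By Jensen's inequality, $\int_\Omega\Phi(Ju)\le\int_\Omega J\Phi(u)\le\int_\Omega\Phi(u)$. Therefore
\[
\rho\langle f(u)+lu,Bu\rangle\ge\int_\Omega\big(\Phi(u)-\Phi(Ju)\big)dx\ge0.
\]
Since $|B^{1/2}u|\le\|u\|\le C$, identity \eqref{EI} gives
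\[
\frac d{dt}\cE_B+\delta\cE_B\le C+(g,Bu),
\]
with $C$ independent of $\rho$. For fixed $\rho$, the function $\cE_B$ is bounded on $\R$. Integrating from $-\infty$, we find
\[
\cE_B(t)\le C+|g|\,|BU_\delta(t)|,\qquad U_\delta(t)=\int_{-\infty}^te^{-\delta(t-s)}u(s)\,ds.
\]
As $B^2\le AB$, Lemma~\ref{filter} applied to $B^{1/2}u$ shows that
\[
|BU_\delta(t)|\le\|B^{1/2}U_\delta(t)\|\le C\sup_\R\cE_B^{1/2}.
\]
Hence $\sup_\R\cE_B\le C$ uniformly in $\rho$, and letting $\rho\to0$ we obtain $\int_0^\infty\mu|A\eta^t|^2ds\le C$. Consequently $A\zeta$ is bounded in $H$, and so is $f(u)=g-\partial_tu-A\zeta$. By $(h_3)$, this bounds $|u|_{2r-2}$. \fin

\begin{theorem}\label{dimension}
Let $l<l_*$, and suppose that $(N-4)(r-2)<4$, which holds for every $r$ if $N\le4$. Then $\cA$ has finite fractal dimension in $X$.
\end{theorem}

\pf Let $x^1,x^2\in\cA$ and $I=\int_0^Te^{\kappa t}|w|^2dt$. By Theorem~\ref{regular}, $a(t)$ is bounded in $L^q(\Omega)$ for $q=(2r-2)/(r-2)$. Our hypothesis means that $q>N/2$, so $V$ is compactly embedded in $L^{2q'}(\Omega)$. Thus, for every $\eps>0$,
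\[
\int_\Omega a\Theta^2dx\le C|\Theta|_{2q'}^2\le\eps\|\Theta\|^2+C_\eps|\Theta|^2.
\]
Let $Y(t)$ be the right-hand side of \eqref{diff}. Since $e^{\delta t}Y(t)$ is non-decreasing and $\beta\ge\delta$, Lemma~\ref{filter} gives $\|\Theta(t)\|^2\le CY(t)$. As $0<\kappa<\delta$, it follows that
\[
\max_{[0,T]}d^2+\int_0^Te^{\kappa t}\|\Theta\|^2dt\le C(d(0)^2+I).
\]
We insert these bounds in \eqref{key2}, take $\eps$ small and use Young's inequality. The result is $I\le Cd(0)^2+Ce^{\kappa T}M^2$, with $C$ independent of $T$. Since $\kappa\le\gamma$, estimate \eqref{diffX} now gives
\begin{equation}\label{squeeze}
\|S(T)x^1-S(T)x^2\|_X^2\le Ce^{-\kappa T}\|x^1-x^2\|_X^2+C\|\cT_\beta u^1-\cT_\beta u^2\|^2_{C([0,T];H)}.
\end{equation}

We finish with the covering argument of \cite{EMZ,CL}. Fix $T$ so that $Ce^{-\kappa T}\le1/8$. Recall that $x\mapsto\cT_\beta u$ is Lipschitz into $Z_T$, and that $Z_T$ is compactly embedded in $C([0,T];H)$. Hence there is $n_0$ with the following property. Any subset of $\cA$ of diameter at most $\varrho$ splits into $n_0$ pieces, on each of which the last term in \eqref{squeeze} is at most $\varrho^2/8$. The images of these pieces under $S(T)$ have diameter at most $\varrho/2$. Since $S(T)\cA=\cA$, iteration shows that the fractal dimension of $\cA$ is at most $\log_2n_0$. \fin

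Finally, we show that the attractor is lost beyond the threshold. We follow small waves of high frequency while they grow to a fixed size, as in the nonlinear instability argument of \cite{GS}. Since single eigenfunctions may concentrate, we use random combinations of them, in the spirit of \cite{BL}. The randomness also prevents the nonlinearity from exciting the low modes.

\begin{theorem}\label{none}
Assume that $g=0$, that $f$ is odd and of class $C^2$, and that $f'(0)=-l<-l_*$, where $l$ is the constant in $(h_3)$. Then there is a ball in $X$ which is not attracted by any compact set. In particular, $S$ has no global attractor.
\end{theorem}

\pf Put $\sigma=(l-l_*)/2>0$. As $l_*$ is finite, $\mu$ is bounded and $\mu'\in L^1(0,\infty)$.

\emph{Step 1: unstable modes.} For $\operatorname{Re}p>0$, the Laplace transform $\widetilde k$ of $k$ satisfies
\[
p\,\widetilde k(p)=k(0)-\frac1p\Big(\mu(0^+)+\int_0^\infty e^{-ps}\mu'(s)\,ds\Big).
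\]
Let $\omega_j=(k(0)\lambda_j)^{1/2}$ and $p=i\omega_j+q$, with $|q-\sigma|\le\sigma/8$. By the Riemann--Lebesgue lemma,
\[
\frac p{i\omega_j}\big(p-l+\lambda_j\widetilde k(p)\big)\longrightarrow2q-l+l_*=2(q-\sigma)\qquad\text{as }j\to\infty,
\]
uniformly in $q$. By Rouch\'e's theorem, for all large $j$ there is a root $p_j$ of $p-l+\lambda_j\widetilde k(p)=0$ with $|p_j-i\omega_j-\sigma|\le\sigma/8$. The function $y_j(t)=\operatorname{Re}e^{p_jt}$ satisfies
\[
y_j'(t)+\lambda_j\int_0^\infty k(s)y_j(t-s)\,ds=ly_j(t),\qquad y_j(0)=1.
\]
Moreover, for $t\le0$ and $s>0$,
\begin{equation}\label{modes}
|y_j(t)|\le e^{7\sigma t/8},\qquad\Big|\int_{t-s}^ty_j\Big|\le\frac2{|p_j|}\le C\lambda_j^{-1/2}.
\end{equation}

\emph{Step 2: random linear waves.} Let $T>0$ and $0<\eps\le1$, and let $n$ be large. Let $\xi=(\xi_{n+1},\dots,\xi_{2n})$ be uniformly distributed in $[-1,1]^n$, and set
\[
v(t)=\frac\eps{\sqrt n}\sum_{j=n+1}^{2n}\xi_j\,y_j(t-T)\,e_j,\qquad t\le T.
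\]
Then $v$ solves \eqref{L} with $F=lv$, and $\E|v(T)|^2=\eps^2/3$. By \eqref{modes} and orthogonality,
\begin{equation}\label{data}
\|(v(t),v_t)\|_X\le Cn^{-1/2}|\xi|_{\R^n}\le C,\qquad t\le T.
\end{equation}
In particular, the points $x(\xi)=(v(0),v_0)$ lie in a ball $\mathcal B\subset X$ which does not depend on $n,T,\eps$.

Comparison with a cube contained in $\Omega$ gives $\lambda_{2n}\le Cn^{2/N}$. The Gaussian bound for the heat kernel at time $1/\lambda_{2n}$ then yields $\sum_{j\le2n}e_j^2\le C\lambda_{2n}^{N/2}\le Cn$ in $\Omega$. By Khintchine's inequality, for every $\nu\in[2,\infty)$,
\begin{equation}\label{moments}
\E|v(t)|_\nu^\nu\le C_\nu\big(\eps e^{-7\sigma(T-t)/8}\big)^\nu,\qquad t\le T.
\end{equation}
Let $G=f(v)+lv$. Pointwise, $|G|\le C(v^2+|v|^{r+1})$, and therefore
\begin{equation}\label{G}
\E|G(t)|^2\le C\eps^4e^{-7\sigma(T-t)/2}.
\end{equation}

\emph{Step 3: comparison with the nonlinear solution.} Let $u$ be the solution of \eqref{P} starting at $x(\xi)$. Put $w=u-v$, and define $a$ and $\Lambda$ with $u^1=u$ and $u^2=v$. Then $w$ satisfies the hypotheses of Lemma~\ref{main}, with $R=aw+G$ and $d(0)=0$. We choose
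\[
\kappa=-3\sigma,\qquad b=l_*+\frac{5\sigma}4,\qquad\theta=\frac\sigma4,
\]
so that $b<l_*-\kappa/2$ and $b-l-\kappa/2-\theta=\sigma/2$. By \eqref{square},
\[
\langle R,w-b\Theta\rangle\ge-\frac{b^2}4\int_\Omega a\Theta^2dx-\frac\sigma2|w|^2-C|G|^2-M^2.
\]
Hence \eqref{key} and \eqref{small} give, for every $\beta\ge\beta_0$,
\[
|w(T)|^2\le C\int_0^Te^{3\sigma(T-t)}|G|^2dt+\frac{C_T}{\beta^2}\int_{\Omega_T}\Lambda\,dx\,dt+C_{T,\beta}M^2,
\]
where $C$ is independent of $T,\beta,\eps,n$. We take expectations and use \eqref{G}, \eqref{moments} and Lemma~\ref{absorbing}. As $7/2>3$, we obtain
\begin{equation}\label{Ew}
\E|w(T)|^2\le C_2\eps^4+C_T\beta^{-2}+C_{T,\beta}\,\E M^2,
\end{equation}
with $C_2$ independent of $T,\beta,\eps,n$.

\emph{Step 4: $\E M^2\to0$ as $n\to\infty$.} Since $f$ is odd and $g=0$, the map $\xi\mapsto(u(t),e_i)$ is odd, so it has zero mean. The map $\xi\mapsto x(\xi)$ is linear. By \eqref{data} and Theorem~\ref{existence}, $\xi\mapsto(u(t),e_i)$ is thus Lipschitz with constant $C_Tn^{-1/2}$, for $0\le t\le T$. The Poincar\'e inequality on $[-1,1]^n$ holds with a constant independent of $n$, whence
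\[
\E(u(t),e_i)^2\le C_T/n.
\]
For $m\le n$ we have $\Pi_mw=\Pi_mu$. Also, $\|\Theta\|\le C_\beta$ by Lemmas~\ref{filter} and~\ref{absorbing} and \eqref{data}. Therefore
\[
\E M^2\le T\int_0^T\E|\Pi_mu|^2dt+\frac{C_\beta^2}{\lambda_{m+1}}\le\frac{C_Tm}n+\frac{C_\beta^2}{\lambda_{m+1}}.
\]
The claim follows by letting $n\to\infty$ and then $m\to\infty$.

\emph{Step 5: conclusion.} Letting $n\to\infty$ and then $\beta\to\infty$ in \eqref{Ew}, we get
\[
\limsup_{n\to\infty}\E|w(T)|^2\le C_2\eps^4\qquad\text{for every }T>0.
\]
Fix $\eps$ with $C_2\eps^2<1/16$. Given $T$ and $m$, for large $n$ we have $\Pi_mv(T)=0$, and so
\[
\big(\E|(I-\Pi_m)u(T)|^2\big)^{1/2}\ge\frac\eps{\sqrt3}-\frac\eps4>\frac\eps4.
\]
Thus, for all $T$ and $m$, some solution starting in $\mathcal B$ satisfies $|(I-\Pi_m)u(T)|>\eps/4$. If a compact set attracted $\mathcal B$, this would fail for large $T$ and $m$. \fin

For the model nonlinearities, Theorems~\ref{attractor}, \ref{dimension} and~\ref{none} combine into a necessary and sufficient condition.

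\begin{corollary}
Assume $(h_1)$--$(h_2)$. Let $f(u)=u^{2p-1}-lu$, with $p\ge2$ an integer and $l>0$, and let $g=0$. In any bounded domain of $\R^N$, problem \eqref{P} has a global attractor in $X$ if and only if
\[
l\,k(0)\le\mu(0^+).
\]
If the inequality is strict and $N\le4$, the attractor has finite fractal dimension.
\end{corollary}

\begin{remark}\upshape
\begin{enumerate}
\item Theorem~\ref{existence} also defines the Dafermos semigroup $z_0\mapsto z(t)$ on $\cH$. The proofs of Lemmas~\ref{absorbing} and~\ref{compact} apply to it, with \eqref{diff} in place of \eqref{diffX}, and so does the proof of Theorem~\ref{none}. Hence the existence of a global attractor in $\cH$ is governed by the same threshold.
\item We have not settled whether the dimension of $\cA$ is finite when $l=l_*$, or when $(N-4)(r-2)\ge4$. Our attraction is in the norm of $X$, and we do not study the singular limit of vanishing relaxation time, which is treated in \cite{CGGP} for $N=2$.
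\end{enumerate}
\end{remark}

\section*{Appendix}

\noindent\textbf{Proof of Lemma~\ref{energy}.} The proof has two steps.

\textbf{Step 1.} (The history identity) Suppose that $u\in C([0,T];V)$. Let $\Sigma(t)$ be the right translation semigroup on $L^2_\mu(V)$. It is a strongly continuous semigroup of contractions, because $\mu$ is non-increasing. Formula \eqref{eta} reads $\eta^t=\Sigma(t)\eta^0+\int_0^t\Sigma(t-\tau)u(\tau)\,d\tau$, so $t\mapsto\eta^t$ is continuous in $L^2_\mu(V)$.

For a.e.\ $\tau<T$ and $t>\max\{\tau,0\}$, we have $\frac d{dt}\eta^t(t-\tau)=u(t)$. Hence
\[
\frac d{dt}\Big[\mu(t-\tau)\|\eta^t(t-\tau)\|^2\Big]=\mu'(t-\tau)\|\eta^t(t-\tau)\|^2+2\mu(t-\tau)((\eta^t(t-\tau),u(t))).
\]
If $\tau>0$, the bracket tends to zero as $t\downarrow\tau$, since $s^2\mu(s)\to0$ as $s\to0$. We integrate in $t$ and then in $\tau$. The first term on the right has a sign and the second is absolutely integrable, so Fubini's theorem gives
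\begin{equation}\label{histid}
\frac12\|\eta^t\|_\mu^2+\int_0^t\cD_I\,ds=\frac12\|\eta^0\|_\mu^2+\int_0^t((\zeta,u))\,ds.\tag{A.1}
\end{equation}

\textbf{Step 2.} (Regularization) Let $u$ be a solution of \eqref{L}, and let a superscript $\eps$ denote the action of $e^{-\eps A}$. Comparing Fourier coefficients, we see that
\[
u^\eps(t)=u_0^\eps+\int_0^t(F^\eps-A\zeta^\eps)\,ds,
\]
and the integrand belongs to $L^1(0,T;D(A))$. Multiplying the equation by $Bu^\eps$ and applying \eqref{histid} to $B^{1/2}u^\eps$, we obtain \eqref{EI} for $u^\eps$. In the same way, with $B=I$,
\[
\max_{[0,T]}\|z^\eps-z^{\eps'}\|_\cH^2\le\|z_0^\eps-z_0^{\eps'}\|_\cH^2+2\|F^\eps-F^{\eps'}\|_{L^{r'}(\Omega_T)}\|u^\eps-u^{\eps'}\|_{L^r(\Omega_T)}.
\]
The right-hand side tends to zero as $\eps,\eps'\to0$. Hence $z^\eps\to z$ in $C([0,T];\cH)$. We can now pass to the limit in the integrated form of \eqref{EI}. For the term $\cD_B$ we use monotone convergence, and for the right-hand side the boundedness of $B$ in $L^r(\Omega)$. The lower bound for $\cD_B$ is $(h_2)$. \fin

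\noindent\textbf{Proof of Theorem~\ref{existence}.} We use the Faedo--Galerkin method and Minty's monotonicity argument (see \cite{Li}).

\textbf{Step 1.} (Approximation) Let $u^n$, with values in $\Pi_nH$, solve
\[
\partial_tu^n+A(k*u^n+\Pi_n\psi)+\Pi_nf(u^n)=\Pi_ng,\qquad u^n(0)=\Pi_nu_0.
\]
This is a finite system of Volterra equations, with a continuous kernel and a locally Lipschitz nonlinearity, so it has a local solution. By \eqref{EI} and $(h_3)$, the solution is global and $\{u^n\}$ is bounded in $L^\infty(0,T;H)\cap L^r(\Omega_T)$. Along a subsequence, $u^n\rightharpoonup u$ in $L^r(\Omega_T)$ and $f(u^n)\rightharpoonup\chi$ in $L^{r'}(\Omega_T)$, and each coefficient $(u^n,e_j)$ converges uniformly on $[0,T]$. Thus $u$ solves \eqref{L} with $F=g-\chi$.

\textbf{Step 2.} (Identification of the limit) Define
\[
\mathcal Q(z)=e^{-2lT}\cE_I(T)+\int_0^Te^{-2lt}\big(\cD_I+l\|\eta^t\|_\mu^2\big)dt.
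\]
By \eqref{EI},
\[
\int_0^Te^{-2lt}\langle f(u^n)+lu^n,u^n\rangle\,dt=\frac12\|\Pi_nz_0\|_\cH^2+\int_0^Te^{-2lt}(g,u^n)\,dt-\mathcal Q(z^n).
\]
The same identity holds for $u$, with $\chi$ and $z_0$ in place of $f(u^n)$ and $\Pi_nz_0$. The functional $\mathcal Q$ is a sum of non-negative contributions of the Fourier coefficients, so Fatou's lemma gives $\mathcal Q(z)\le\liminf\mathcal Q(z^n)$. Therefore
\[
\limsup_{n\to\infty}\int_0^Te^{-2lt}\langle f(u^n)+lu^n,u^n\rangle\,dt\le\int_0^Te^{-2lt}\langle\chi+lu,u\rangle\,dt.
\]
The map $u\mapsto f(u)+lu$ is monotone and continuous from $L^r(\Omega_T)$ into $L^{r'}(\Omega_T)$. Minty's argument now shows that $\chi=f(u)$.

\textbf{Step 3.} (Uniqueness and continuous dependence) The difference $w$ of two solutions solves \eqref{L} with $F=f(u^2)-f(u^1)$, and $\langle F,w\rangle\le l|w|^2$. By \eqref{EI},
\[
\frac d{dt}d(t)^2+\delta\big(d(t)^2-|w(t)|^2\big)\le2l|w(t)|^2.
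\]
This implies both $d(t)\le e^{lt}d(0)$ and \eqref{diff}. \fin

\end{document}
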